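\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tS}{\widetilde S}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1}\quad}

\title{A short proof that large embedded balls\\ force large Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $g\ge\frac12(\cosh(r)+1)$ whenever a closed,
connected, orientable 3-manifold of curvature at most $-1$ has Heegaard genus
$g$ and contains an embedded ball of radius $r$. This is the sharper of two
inequalities of Bachman, Cooper and White, who derived it from a min-max
hypothesis. The proof here is unconditional. It minimizes a convex function of
finitely many points and then applies Crofton's formula.

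\smallskip\noindent
\textbf{AMS Classification}\quad 57M50; 53C20\\
\textbf{Keywords}\quad Heegaard splitting, injectivity radius
\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, orientable Riemannian 3-manifold of negative
curvature. If the topology of $M$ is simple then one expects that there is
little room inside it. For hyperbolic $M$, White \cite{W} bounded the
injectivity radius at the thinnest point in terms of the rank of the
fundamental group. Bachman, Cooper and White \cite{BCW}, inspired by work of
Rubinstein, bounded it at every point in terms of the Heegaard genus $g$. For
curvature at most $-1$ they proved that an embedded ball of radius $r$ forces
$g\ge\frac12\cosh(r)$. They gained a further $\frac12$ by assuming a statement
of Pitts and Rubinstein about minimal surfaces, which they call PRH. Their
argument has two halves. The first builds a sweepout of small area, from PRH or
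from edge flips. The second shows that a surface which bisects the ball has
large area, using the existence and regularity of isoperimetric surfaces.

Both halves have since been revisited. The Pitts--Rubinstein conjecture on
strongly irreducible splittings is now a theorem \cite{KLS}. Hass, Thompson and
Thurston \cite{HTT} obtained sweepouts of area at most $4\pi(g-1)$ from smooth
harmonic maps, and Hass and Scott \cite{HS} did so with simplicial harmonic
maps. For the second half, Akopyan and Karasev \cite{AK} and Zhu \cite{Z},
following Gromov \cite{G}, map the ball radially to a sphere or hemisphere and
appeal to the waist or width theorem there. Thus it is already known that PRH
can be avoided. The purpose of this note is to give a short and complete proof
of the resulting statement, which contains both inequalities of
\cite[Theorem 1.1]{BCW}.

\begin{thm}\label{main}
Let $M$ be a closed, connected, orientable Riemannian 3-manifold of Heegaard
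genus $g$ whose sectional curvatures are at most $-1$. If $M$ contains an
isometrically embedded ball of radius $r$, then
\[ g\ \ge\ \frac{\cosh(r)+1}{2}. \]
\end{thm}

The hypothesis on the ball means that, for some $p\in M$, the map $\exp_p$ is
injective on the open ball of radius $r$ in $T_pM$.

We keep the two halves of \cite{BCW}, but we do not construct a sweepout. In
section 2 we fix one triangulation of the Heegaard surface and minimize a
weighted sum of squared edge lengths. The weights are explicit polynomials in
$t\in[0,1]$, chosen so that the surface collapses to a graph at $t=0$ and
$t=1$. Convexity and the intermediate value theorem then give a minimizer which
bisects any prescribed absolutely continuous measure (\ref{bisect}). In section
3 we choose the measure so that a bisecting surface meets a certain random arc
at least half of the time, and read off its area (\ref{iso}).

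The closest earlier work is \cite{HS}. The area bound for minimizers, and the
idea of using them in place of PRH, come from there; the weighted energy goes
back at least to Colin de Verdi\`ere \cite{CdV}. The explicit weights and the
intermediate value argument let us dispense with the rest of that theory:
simplicial metrics, simplicial area and its comparison with energy,
quadrilateral decompositions, the gradient flow, and the uniqueness and
continuous dependence of minimizers. The radial map in section 3 is that of
\cite{G,AK}, but no waist, width or isoperimetric theorem is quoted. In their
place is a one-paragraph averaging argument of a familiar kind; compare
\cite{KO} for Gaussian space. Beyond textbook topology and comparison geometry,
the only result we use without proof is Crofton's formula.

\section{Bisecting surfaces}

Throughout, $M$ is as in Theorem (\ref{main}), $N$ is its universal cover, and
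$\Gamma$ is the group of covering transformations. We use the following
standard facts \cite{BH,dC}. Two points of $N$ are joined by a unique geodesic,
which depends smoothly on them. The distance $d$ between two points moving
along geodesics at constant speeds is a convex function of time. The function
$d^2$ is smooth, and the gradient of $d(\cdot,b)^2$ at $a$ is
$-2\exp_a^{-1}(b)$. Every non-trivial element of $\Gamma$ has a unique axis.
It follows that $\Gamma$ has trivial center, since the axis of a central
element would be $\Gamma$-invariant, which is impossible for a cocompact
action.

\subsection{Heegaard Splittings}

Write $M=H_0\cup H_1$, where $H_0,H_1$ are handlebodies of genus $g$ with
common boundary $S$. Since $\pi_1(S)$ surjects onto the infinite group
$\Gamma$, we have $g\ge1$, and the preimage $\tS\subset N$ of $S$ is connected.

By a \emph{surface} we mean a continuous $\Gamma$-equivariant map
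$f\colon\tS\to N$, for example the inclusion $\iota$. We write $|f|$ for the
projection of its image to $M$. All homotopies in $N$ are equivariant, and we
say that one \emph{lies in} or \emph{misses} a subset of $M$ if its projection
does. Any two equivariant maps from the same space to $N$ are joined by the
\emph{geodesic homotopy}, which is stationary wherever they agree.

Every surface $f$ has an inside, defined as follows. Attach a collar
$S\times[0,1]$ to $H_0$. Map $H_0$ to $M$ by inclusion, and map the collar by
the projection of a homotopy from $\iota$ to $f$. This maps a compact
3-manifold to $M$ with boundary going to $|f|$, so it has a mod 2 degree at each
point of $M\setminus|f|$, which is locally constant. Any two homotopies from
$\iota$ to $f$ are joined by a geodesic homotopy fixing the ends, so the degree
depends only on $f$. The \emph{inside} $\Omega(f)$ is the set of points where
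the degree is odd. Then:
\begin{enumerate}
\item[(I1)] $\Omega(f)$ is a union of components of $M\setminus|f|$, and
$\Omega(\iota)=\operatorname{int}H_0$.
\item[(I2)] If a homotopy from $f$ to $f'$ misses $y$, then $y\in\Omega(f)$ if
and only if $y\in\Omega(f')$.
\end{enumerate}
For (I2), append the given homotopy to the collar; this adds no preimage of $y$.

\subsection{Coned surfaces}

Choose a spine $G_i\subset\operatorname{int}H_i$ which is a simplicial graph
with geodesic edges; any spine can be perturbed to this form. The inclusion of
$S$ is homotopic in $H_i$ to a map $S\to G_i$.

Cutting a $4g$-gon along diagonals decomposes $S$ into triangles, with one
vertex, of valence $12g-6\ge6$. Divide every triangle into four by joining the
midpoints of its sides, and repeat. Old vertices keep their valence, new ones
have valence $6$, and the mesh tends to zero. Stop when the result is a
simplicial complex so fine that both maps $S\to G_i$ have simplicial
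approximations $\pi_i\colon S\to G_i$. We fix this triangulation, in which
\emph{every vertex has valence at least $6$}, and lift it to $\tS$.

Let $X$ be the space of equivariant maps from the vertices of $\tS$ to $N$.
Choosing one vertex in each orbit identifies $X$ with $N^n$, where $n$ is the
number of vertices of $S$. For $x\in X$ and an edge $e$ of $S$, let $\ell_e(x)$
be the distance between the images of the ends of a lift of $e$. Each
$\ell_e^2$ is smooth and convex on $X$. We say that $x$ \emph{collapses} $e$ if
$\ell_e(x)=0$.

Choose a corner of each triangle of $S$. The \emph{coned surface} $f_x$ extends
$x$ by sending each edge, and each segment from a chosen corner to the opposite
side, to a constant speed geodesic. It depends continuously on $x$. Each coned
triangle is parametrized by a smooth map of a square, so $|f_x|$ has volume
zero. We write $\area(f_x)$ for the sum, over the triangles of $S$, of the
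areas of these maps.

\begin{thm}\label{bisect}
Let $\mu$ be a probability measure on $M$ which vanishes on sets of volume
zero. Then there is a coned surface $f$ with
\[ \mu(\Omega(f))=\tfrac12\qquad\text{and}\qquad \area(f)\le4\pi(g-1). \]
\end{thm}

\begin{proof}
Put $V(x)=\mu(\Omega(f_x))$. If $x_k\to x$ and $y\notin|f_x|$, then for large
$k$ the geodesic homotopy from $f_{x_k}$ to $f_x$ misses $y$. By (I2) and
dominated convergence, $V$ is continuous on $X$.

\claim{1}\emph{For $i=0,1$ there is $x_i\in X$ which collapses an edge of every
triangle and has $V(x_i)=i$.}

\smallskip
Lift the homotopy in $H_i$ from the inclusion of $S$ to $\pi_i$. This gives a
homotopy from $\iota$ to a surface $\widetilde\pi_i$. Let $x_i$ be the
restriction of $\widetilde\pi_i$ to the vertices. The map $\widetilde\pi_i$
sends each triangle into a single lifted edge of $G_i$, with vertices going to
endpoints, so $x_i$ collapses an edge of the triangle. The lifted edge is a
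geodesic segment, so $f_{x_i}$ also sends the triangle into it. Hence the
geodesic homotopy from $\widetilde\pi_i$ to $f_{x_i}$ lies in $G_i$, and $\iota$
is joined to $f_{x_i}$ by a homotopy lying in $H_i$.

By (I1) and (I2), $\Omega(f_{x_0})$ is disjoint from $\operatorname{int}H_1$,
while $\Omega(f_{x_1})$ contains $\operatorname{int}H_0$. Now $M\setminus G_i$
is connected, is disjoint from $|f_{x_i}|$, and has measure $1$. By (I1) it is
disjoint from $\Omega(f_{x_i})$ when $i=0$ and contained in it when $i=1$. This
proves claim 1.

\claim{2}\emph{The function $E=\sum_e\ell_e^2$ is proper on $X$.}

\smallskip
Fix generators $\gamma_1,\dots,\gamma_k$ of $\Gamma$, a vertex $v$ of $\tS$ and
a point $o\in N$. Since $\tS$ is connected, a bound on $E(x)$ gives a constant
$C$ such that all $n$ coordinates of $x$, and all the points $\gamma_jx(v)$,
are within $C$ of $x(v)$. Choose $\eta\in\Gamma$ with
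$d(\eta o,x(v))\le D$, where $D$ is the diameter of $M$. Each
$\eta^{-1}\gamma_j\eta$ moves $o$ at most $C+2D$, and so belongs to a fixed
finite set. These conjugates determine $\eta$, because $\Gamma$ has trivial
center. Thus there are only finitely many possible $\eta$, and $x$ lies in a
bounded set. This proves claim 2.

\medskip
Put $a_i(e)=0$ if $x_i$ collapses $e$, and $a_i(e)=1$ otherwise. For
$t\in[0,1]$ define, with the convention $0^0=1$,
\[ w_e(t)=t^{a_0(e)}(1-t)^{a_1(e)},\qquad
   E_t(x)=\sum_e w_e(t)\,\ell_e(x)^2 . \]
Each $E_t$ is convex and non-negative, and
\begin{equation}\label{weights}
t(1-t)E\le E_t,\qquad E_t(x_0)\le tE(x_0),\qquad E_t(x_1)\le(1-t)E(x_1).
\end{equation}

\claim{3}\emph{For some $t\in[0,1]$ there is a minimizer $x$ of $E_t$ with
$V(x)=\frac12$.}

\smallskip
The set $K=\{x:E(x)\le E(x_0)+E(x_1)\}$ is compact, by claim 2. It contains
$x_0$ and $x_1$, which minimize $E_0$ and $E_1$ respectively. For $0<t<1$ the
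function $E_t$ is proper and so has a minimizer $x$. By \eqref{weights} we have
$(1-t)E(x)\le E(x_0)$ and $tE(x)\le E(x_1)$, and adding these shows $x\in K$.
Thus the compact set
\[ P=\{(t,x)\in[0,1]\times K:\ x\text{ minimizes }E_t\} \]
projects onto $[0,1]$. The projections of $P\cap\{V\le\frac12\}$ and
$P\cap\{V\ge\frac12\}$ are closed and cover $[0,1]$. The first contains $0$ and
the second contains $1$, so they have a common point $t$. This $E_t$ has a
minimizer with $V\le\frac12$ and a minimizer with $V\ge\frac12$. By convexity
the geodesic in $X$ between them consists of minimizers, and $V=\frac12$
somewhere on it. This proves claim 3.

\claim{4}\emph{If $x$ minimizes $E_t$ then $\area(f_x)\le4\pi(g-1)$.}

\smallskip
If $t=i\in\{0,1\}$ then $E_t(x)=0$, so $x$ collapses every edge that $x_i$
does. Every triangle is then mapped into a geodesic, and the area is zero.

Suppose $0<t<1$, so that all weights are positive. We give each corner of each
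triangle an \emph{angle}. If neither edge at the corner is collapsed, it is the
angle between their images. It is $\pi/2$ if exactly one is collapsed, and
$\pi/3$ if both are. We show that the sum $\theta(v)$ of the angles at a vertex
$v$ is at least $2\pi$. If all edges at $v$ are collapsed this holds because
the valence is at least $6$.

Otherwise, let $e_1,\dots,e_k$ be the uncollapsed edges at $v$ in cyclic order,
and let $\xi_1,\dots,\xi_k$ be the unit vectors at $x(v)$ along their images.
The gradient of $E_t$ with respect to $x(v)$ vanishes, that is,
\begin{equation}\label{balance}
\sum_j w_{e_j}(t)\,\ell_{e_j}(x)\,\xi_j=0 .
\end{equation}
Join consecutive $\xi_j$ by shortest arcs in the unit sphere, to form a closed
curve of length $L$. If $e_j$ and $e_{j+1}$ are adjacent, the corresponding arc
has length equal to the angle between them. If collapsed edges intervene, the
angles between them total at least $\pi/2+\pi/2$, while the arc has length at
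most $\pi$. Hence $L\le\theta(v)$.

We now use the hemisphere argument from Fenchel's theorem \cite{H}. Suppose
$L<2\pi$, and let $\zeta,\zeta'$ divide the curve into halves of equal length.
The spherical distances from any point $\xi$ of the curve to $\zeta$ and
$\zeta'$ have sum less than $\pi$, so their cosines have positive sum. Thus
$\langle\xi_j,\zeta+\zeta'\rangle>0$ for all $j$, contradicting
\eqref{balance}. Therefore $\theta(v)\ge2\pi$.

If $S$ has $m$ triangles then $\chi(S)=n-m/2$. By (\ref{triangle}) below,
\[ \area(f_x)\ \le\ \pi m-\sum_{v\in S}\theta(v)\ \le\ \pi m-2\pi n
   \ =\ -2\pi\chi(S)\ =\ 4\pi(g-1). \]
This proves claim 4, and the theorem follows from claims 3 and 4.
\end{proof}

The next lemma is the usual Gauss--Bonnet estimate for a ruled triangle. We
include a direct proof.

\begin{lem}[Triangle lemma]\label{triangle}
A coned triangle in $N$ with angles $\alpha_a,\alpha_b,\alpha_c$, defined as in
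claim 4, has area at most $\pi-\alpha_a-\alpha_b-\alpha_c$.
\end{lem}

\begin{proof}
If the vertices $a,b,c$ lie on one geodesic then the area is zero. The angles
are then $(0,0,\pi)$, $(0,\frac\pi2,\frac\pi2)$ or
$(\frac\pi3,\frac\pi3,\frac\pi3)$ in some order, so equality holds.

Otherwise let $a$ be the cone point. Parametrize the side from $b$ to $c$ by
arc length as $\sigma(s)=\exp_a(\rho(s)u(s))$, where $|u(s)|=1$. Let $T$ be the
unit radial field from $a$, and let $\psi(s)\in(0,\pi)$ be the angle between
$T$ and $\sigma'(s)$. For fixed $s$, the field
$J(\tau)=\partial_s\exp_a(\tau u(s))$ is a Jacobi field normal to $T$. Its
length $j(\tau)$ satisfies $j'(0)=|u'(s)|$ and, by the curvature bound,
$j\le j''$.

At $\tau=\rho(s)$ we have $\sigma'=(\cos\psi)T+J$, so $j=\sin\psi$, and
\[ \frac{d}{ds}\cos\psi=\langle\nabla_{\sigma'}T,\sigma'\rangle
   =\langle J',J\rangle=jj'. \]
Thus $j'(\rho(s))=-\psi'(s)$, and the area is
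\[ \int\!\!\int_0^{\rho(s)}j\,d\tau\,ds\ \le\
   \int\!\!\int_0^{\rho(s)}j''\,d\tau\,ds\ =\
   -\int\psi'(s)\,ds-\int|u'(s)|\,ds . \]
The angle $\psi$ starts at $\pi-\alpha_b$ and ends at $\alpha_c$, and the path
$u$ has length at least $\alpha_a$. The result follows.
\end{proof}

\section{An isoperimetric inequality}

The \emph{area} of a set is its two-dimensional Hausdorff measure; thus
$\area(|f|)\le\area(f)$ for a coned surface $f$. We need the following
classical formula, a case of \cite[3.2.48]{F}. The constant may be checked by
taking $Z$ to be an equatorial sphere.

\begin{thm}[Crofton's formula]\label{crofton}
Let $\Sigma$ be the round 3-sphere of radius $R$. Let $Z\subset\Sigma$ be a
Borel set of finite area, covered by countably many smooth images of a square.
Move a great circle arc of length $\delta R$ by a Haar-random isometry of
$\Sigma$. Then the expected number of points in which it meets $Z$ is
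\[ \frac{\delta}{\pi}\cdot\frac{\area(Z)}{4\pi R^2}. \]
\end{thm}

\begin{thm}\label{iso}
Suppose that $M$ contains an isometrically embedded open ball $B$ of radius
$r$. Then there is a probability measure $\mu$ on $M$, vanishing on sets of
volume zero, such that every coned surface $f$ with $\mu(\Omega(f))=\frac12$
satisfies
\[ \area(f)\ \ge\ 2\pi(\cosh(r)-1). \]
\end{thm}

\begin{proof}
Let $\Sigma$ be the round 3-sphere of radius $R=\sinh(r/2)$. Use polar
coordinates $(s,\omega)$ on $B$ and $(\varphi,\omega)$ on $\Sigma$, where
$\omega\in S^2$ and $\varphi$ is the angle from the north pole. Define
$q(s,\omega)=(\varphi,\omega)$ by
\[ R\sin(\varphi/2)=\sinh(s/2). \]
Since $\varphi$ is a smooth odd function of $s\in(-r,r)$ with positive
derivative, $q$ is a diffeomorphism from $B$ onto the complement of the south
pole. Put $\lambda=\cos(\varphi/2)/\cosh(s/2)\le1$. The round metric pulls back
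to
\[ R^2d\varphi^2+R^2\sin^2(\varphi)\,d\omega^2
   \ =\ \lambda^{-2}ds^2+\lambda^2\sinh^2(s)\,d\omega^2 . \]
Relative to the hyperbolic metric $ds^2+\sinh^2(s)\,d\omega^2$, the principal
stretch factors of $q$ are therefore $\lambda^{-1},\lambda,\lambda$, and the
product of any two is at most $1$. By Rauch's comparison theorem the metric of
$B$ is at least the hyperbolic one. Hence $q$ does not increase area.

Let $\mu$ be the pull-back under $q$ of normalized volume on $\Sigma$, extended
by zero outside $B$. Suppose $\mu(\Omega(f))=\frac12$, and put
$Z=q(B\cap|f|)$, so that $\area(Z)\le\area(f)$.

Choose two independent uniformly distributed points of $\Sigma$, and join them
by the shortest arc. Almost surely this arc is unique and misses the south
pole, so it is the image of a path in $B$. With probability $\frac12$ exactly
one end of that path is in $\Omega(f)$, and then the path meets $|f|$, by (I1).
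So the expected number of points of $Z$ on the arc is at least $\frac12$. On
the other hand, given its length $\delta R$, the arc is in Haar-random
position. The mean of $\delta$ is $\pi/2$, because replacing one end by its
antipode changes $\delta$ to $\pi-\delta$. Now (\ref{crofton}) gives
\[ \frac12\ \le\ \frac12\cdot\frac{\area(Z)}{4\pi R^2}. \]
Thus $\area(f)\ge4\pi\sinh^2(r/2)=2\pi(\cosh(r)-1)$.
\end{proof}

\section{Proof of Theorem (\ref{main})}

Take the measure $\mu$ given by Theorem (\ref{iso}), and the coned surface $f$
which Theorem (\ref{bisect}) provides for this measure. Then
\[ 2\pi(\cosh(r)-1)\ \le\ \area(f)\ \le\ 4\pi(g-1), \]
and so $g\ge\frac12(\cosh(r)+1)$. \qed

\end{document}
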